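\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Points, lines and the chromatic number\\ of Ramanujan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evra, Golubev and Lubotzky used quantitative property $(T)$ to show that non-partite Ramanujan complexes combine a large injectivity radius with a large chromatic number.
We give a short proof in which the representation theory is replaced by the triangle inequality and the fact that two points lie on exactly one line.
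The proof works for every prime power $q$, recovers their mixing lemma, and squares their lower bound on the chromatic number.
\end{abstract}

\section{Introduction}

A graph may need many colors even though it has no short cycles. Erd\H{o}s \cite{E} proved this by a probabilistic argument, and the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} are explicit examples. Evra, Golubev and Lubotzky \cite{EGL} found the same phenomenon in every dimension, among the Ramanujan complexes of Lubotzky, Samuels and Vishne \cite{LSV}. Our purpose is to give a simpler proof of their theorem.

\begin{dfn}
Let $X$ be a finite connected simplicial complex, with $|X|$ vertices. Its \emph{chromatic number} $\chi(X)$ is the least number of classes in a partition of the vertices in which no class contains a facet. Its \emph{injectivity radius} $r(X)$ is the largest integer $r$ for which the universal covering map is injective on all balls of radius $r$ in the graph metric.
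\end{dfn}

Let $F$ be a non-archimedean local field with residue field $\F_q$, and let $\B=\B_d(F)$ be the Bruhat--Tits building of $PGL_d(F)$ (see \S\ref{sec:building}). Each vertex of $\B$ has a type in $\Z/d\Z$, and each facet has one vertex of each type. Separating type $0$ from the others therefore colors $\B$ with two colors. For $\Gamma\le PGL_d(F)$, write $\dist(\Gamma)$ for the minimum of $\dist(x,\gamma x)$ over all vertices $x$ and all $1\ne\gamma\in\Gamma$.

\begin{thm}\label{main}
Let $d\ge3$ and let $q$ be a prime power. The building $\B_d(\F_q((t)))$ covers finite $(d-1)$-dimensional simplicial complexes $X_n$ such that $|X_n|\to\infty$,
\[
r(X_n)\ge\frac{\log_q|X_n|}{2(d-1)(d^2-1)}-\frac12
\qquad\text{and}\qquad
\chi(X_n)\ge\sqrt{\chi(X_n)}\ge\frac12\,q^{\frac1{2d}}.
\]
\end{thm}

For odd $q$, and without the middle term in the second estimate, this is \cite[Theorem~1.2]{EGL}. We use the same complexes. As in that paper, the bound on $\chi$ comes from a mixing lemma, applied to a $d$-partite cover.

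\begin{thm}[Colorful Mixing Lemma]\label{mix}
Let $d\ge3$, and let $\Gamma\le PGL_d(F)$ be a type-preserving cocompact lattice with $\dist(\Gamma)\ge3$. Let $V_i$ be the set of vertices of type $i$ in $\Gamma\backslash\B$, let $W_i\subseteq V_i$ have density $\alpha_i=|W_i|/|V_i|$, and let $p$ be the proportion of facets which lie in $W_1\times\dots\times W_d$. Then
\[
|p-\alpha_1\cdots\alpha_d|\le\frac{3(d-1)}{2\sqrt q}
\qquad\text{and}\qquad
\bigl|\sqrt p-\sqrt{\alpha_1\cdots\alpha_d}\bigr|\le\frac{3(d-1)}{\sqrt q}.
\]
\end{thm}

The first inequality contains \cite[Theorem~1.3]{EGL}, where the bound is $2d/\sqrt q$.

The difficulty in such a lemma is to bound the second eigenvalue of the walk between the vertices of one type and the walls opposite to them. In \cite{EGL}, following \cite{FGLNP}, this walk is expressed by Hecke operators, and these are estimated by Oh's theorem on matrix coefficients \cite{Oh}. For $d=3$, Golubev and Parzanchevski \cite{GP} obtained $\chi\ge q^{1/3}/5$ from the Ramanujan property and the Iwahori-spherical representations of $PGL_3(F)$. Our bound in that case is $q^{1/3}/4$.

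Representation theory can also be avoided by local-to-global methods, which go back to Garland \cite{Ga} and apply to far more general complexes. Oppenheim \cite{Op1,Op2} passes a spectral gap from the one-dimensional links to all links by induction, and then derives mixing by comparing walks on faces in each dimension. Dikstein and Dinur \cite[Section~7]{DD} derive a bound on the vertex-to-wall walk, and a mixing lemma, from the expansion of all links. A recent streamlined argument of Chen and Liu \cite{CL} expands the square of a Laplacian and estimates angles between pairs of projections (compare \cite{DJ,Ka}). Applied directly to our walk, its spectral gap gives the order $q^{-1/4}$ rather than $q^{-1/2}$.

Our eigenvalue bound uses only links of vertices, and needs no induction, Laplacian or angle estimate. The types form a cycle, so each type $i$ has \emph{two} neighbors. Seen from a vertex of either neighboring type, the adjacent vertices of type $i$ are the points of a projective space, and those opposite a wall form a line. Averages over lines are close to the average over the whole space. Hence the averages seen from the two sides are close to each other. This is inequality \eqref{key}, and applying it twice to an eigenfunction gives the bound.

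We have not found \eqref{key} in the literature; the ideas around it are borrowed. The computation with points and lines is the classical one for block designs. Testing a local inequality on a global eigenfunction is the principle of \cite{Ga,Op1}, and bounding eigenvalues by contracting a seminorm is familiar for Markov chains (see e.g.\ \cite{Ol}). Removing one type at a time and passing to the partite cover are both taken from \cite{EGL}, and we prove these steps in full. Apart from basic properties of $\B$, the only result we quote is the construction of the complexes in \cite{CS,LSV}, which \cite{EGL} also uses. It is stated as Theorem~\ref{lsv}, and it says nothing about spectra or colorings.

Section 2 fixes notation, and Section 3 reduces mixing to an operator bound. That bound is proved in Section 4. Section 5 describes the complexes, and Section 6 completes the proof of Theorem~\ref{main}.

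\section{Notations and conventions}\label{sec:notation}

In Sections 2--4, $X$ is a finite pure $(d-1)$-dimensional complex whose vertex set is partitioned into sets $V_i$, $i\in\Z/d\Z=\{1,\dots,d\}$. Every facet has one vertex in each $V_i$, and all vertices lie in the same number of facets. A \emph{wall} is a face of codimension one.

Let $(v_1,\dots,v_d)$ be a uniformly random facet, so that $v_i$ is uniform in $V_i$. We consider real functions on the set of facets, with the inner product $\langle f,g\rangle=\E[fg]$. Let $H_i$ be the space of functions of mean zero which depend only on $v_i$. Averaging over the facets through a vertex, or through a wall, gives the orthogonal projections
\[
E_if=\E[f\mid v_i],\qquad P_if=\E[f\mid (v_k)_{k\ne i}].
\]
Note that $E_jH_i\subseteq H_j$. Put $D_i(f)=\|f-P_if\|$. This is the distance from $f$ to the image of $P_i$, so
\begin{equation}\label{nearest}
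D_i(f)\le\|f-g\|\quad\text{for every function $g$ of the vertices other than $v_i$.}
\end{equation}
In particular, $D_i(f)\le\|f\|$.

\section{Discrepancy}

The following is a version of the reduction in \cite[Section~3]{EGL}. Its second inequality is responsible for the better exponent in Theorem~\ref{main}.

\begin{lem}\label{disc}
Let $\lambda\ge0$, and suppose that $\|P_if\|\le\lambda\|f\|$ for all $i$ and all $f\in H_i$. Then, with $W_i$, $\alpha_i$ and $p$ as in Theorem~\ref{mix},
\[
|p-\alpha_1\cdots\alpha_d|\le\tfrac12(d-1)\lambda
\qquad\text{and}\qquad
\bigl|\sqrt p-\sqrt{\alpha_1\cdots\alpha_d}\bigr|\le(d-1)\lambda.
\]
\end{lem}

\begin{proof}
Let $g_k$ be the indicator of the event $v_1\in W_1,\dots,v_k\in W_k$, and let $p_k=\E g_k$. Thus $p_1=\alpha_1$ and $p_d=p$. For $2\le k\le d$, put $f_k=\mathbf 1_{W_k}(v_k)-\alpha_k\in H_k$. Since $P_kg_{k-1}=g_{k-1}$,
\[
|p_k-\alpha_kp_{k-1}|=|\langle g_{k-1},f_k\rangle|=|\langle g_{k-1},P_kf_k\rangle|
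\le\lambda\sqrt{p_{k-1}\,\alpha_k(1-\alpha_k)}.
\]
The right side is at most $\lambda/2$. It is also at most $\lambda\sqrt{\alpha_kp_{k-1}}$, which implies $|\sqrt{p_k}-\sqrt{\alpha_k}\sqrt{p_{k-1}}|\le\lambda$. As $\alpha_k\le1$, in either case the total error is at most the sum of the errors in the $d-1$ steps.
\end{proof}

\section{Colorful mixing for quotients of the building}

In this section we show that the hypothesis of Lemma~\ref{disc} holds with $\lambda=3/\sqrt q$ for the complexes of Theorem~\ref{mix}.

\subsection{The building and its links}\label{sec:building}

We recall the standard description of $\B$; see \cite[Section~2]{LSV} and \cite{Ro}. Let $\OO$ be the ring of integers of $F$, let $t$ be a uniformizer, and let $\nu$ be the valuation. The vertices of $\B$ are the homothety classes $[L]$ of $\OO$-lattices in $F^d$, and the facets are given by the chains
\[
L_0\supsetneq L_1\supsetneq\dots\supsetneq L_{d-1}\supsetneq tL_0.
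\]
The building is contractible, and any two facets are joined by a sequence of facets in which consecutive ones share a wall. The homomorphism $\tau=\nu\circ\det:PGL_d(F)\to\Z/d\Z$ defines the type of $[g\OO^d]$ to be $\tau(g)$, so an element $\gamma$ shifts all types by $\tau(\gamma)$. If $[L]$ has type $j$, the facets through $[L]$ correspond to the complete flags in $L/tL\cong\F_q^d$, and the subspace of codimension $k$ is the vertex of type $j+k$.

If $\dist(\Gamma)\ge3$, then $\B\to\Gamma\backslash\B$ is injective on balls of radius one. So $\Gamma\backslash\B$ is a simplicial complex with universal cover $\B$ and with the same vertex links. For the rest of this section, $X=\Gamma\backslash\B$ is as in Theorem~\ref{mix}. It satisfies the conventions of Section~\ref{sec:notation}.

\subsection{Points and lines}

\begin{lem}\label{lines}
If $f\in H_i$ and $j=i\pm1$, then $\|P_if-E_jf\|\le q^{-1/2}D_i(f)$.
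\end{lem}

\begin{proof}
Condition on $v_j$, so that the other vertices form a uniformly random complete flag in $\F_q^d$. If $j=i+1$, then $v_i$ and $v_{i-1}$ are its subspaces of dimensions one and two. If $j=i-1$, then $v_i$ and $v_{i+1}$ are its subspaces of codimensions one and two, and we pass to the dual space. In both cases we get a uniformly random pair $x\in\ell$, consisting of a point $x=v_i$ and a line $\ell$ of a projective space over $\F_q$. Given all the vertices except $v_i$, the point $x$ is uniform among the $q+1$ points of $\ell$.

With $v_j$ fixed, $\phi=f-E_jf$ is a function on the points, and its sum is zero. Its average $\phi(\ell)$ over $\ell$ is $P_if-E_jf$. Given $\ell$, choose $y\in\ell$ uniformly and independently of $x$. Then $y=x$ with probability $1/(q+1)$. Otherwise $(x,y)$ is a uniform pair of distinct points, since two points lie on exactly one line. As $\sum_{x\ne y}\phi(x)\phi(y)=-\sum_x\phi(x)^2\le0$, we get
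\[
\E[\phi(\ell)^2]=\E[\phi(x)\phi(y)]\le\frac1{q+1}\,\E[\phi(x)^2].
\]
Equivalently,
\[
q\,\E[\phi(\ell)^2]\le\E[\phi(x)^2]-\E[\phi(\ell)^2]=\E\bigl[(\phi(x)-\phi(\ell))^2\bigr].
\]
Here $\phi(x)-\phi(\ell)=f-P_if$, so averaging over $v_j$ proves the lemma.
\end{proof}

\subsection{Proof of the mixing lemma}

\begin{pro}\label{gap}
If $f\in H_i$, then $\|P_if\|\le3q^{-1/2}\|f\|$.
\end{pro}

\begin{proof}
Let $j,k$ be the types $i-1,i+1$, in either order. They are distinct because $d\ge3$, so $E_kf$ is a function of a vertex other than $v_j$. By Lemma~\ref{lines}, both $E_jf$ and $E_kf$ are within $q^{-1/2}D_i(f)$ of $P_if$. Hence, by \eqref{nearest} and the triangle inequality,
\begin{equation}\label{key}
D_j(E_jf)\le\|E_jf-E_kf\|\le\frac2{\sqrt q}\,D_i(f).
\end{equation}

The operator $E_iE_j$ on $H_i$ is self-adjoint and positive semidefinite, since $\langle E_iE_jf,g\rangle=\langle E_jf,E_jg\rangle$ for $f,g\in H_i$. Let $0\ne g\in H_i$ be an eigenfunction, with eigenvalue $\mu$. Using \eqref{key} twice, once with $i$ and $j$ interchanged, gives
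\[
\mu D_i(g)=D_i(E_iE_jg)\le\frac2{\sqrt q}\,D_j(E_jg)\le\frac4q\,D_i(g).
\]
Moreover $D_i(g)\ne0$. Otherwise $g$ would be fixed by all of $P_1,\dots,P_d$, so it would agree on any two facets sharing a wall; it would then be constant, and hence zero. Thus every eigenvalue is at most $4/q$, which means that $\|E_jf\|\le2q^{-1/2}\|f\|$ for all $f\in H_i$. By Lemma~\ref{lines} again,
\[
\|P_if\|\le\|E_jf\|+q^{-1/2}D_i(f)\le3q^{-1/2}\|f\|.\qedhere
\]
\end{proof}

Theorem~\ref{mix} follows from Proposition~\ref{gap} and Lemma~\ref{disc}.

\section{The Ramanujan complexes}

From now on $F=\F_q((t))$, $\OO=\F_q[[t]]$ and $d\ge3$.

\subsection{The Cartwright--Steger lattice}

\begin{thm}[\cite{CS,LSV}]\label{lsv}
There are a subgroup $\Lambda\le PGL_d(F)$ and an $\OO$-basis of $M_d(\OO)$ with the following properties.
\begin{itemize}
\item[(a)] $\Lambda$ acts simply transitively on the vertices of $\B$.
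\item[(b)] For $\gamma\in\Lambda$, the matrix $\Ad(\gamma)$ of the map $a\mapsto\gamma a\gamma^{-1}$ in this basis has entries in $\F_q[1/t]$.
\item[(c)] For every $n\ge2$ with $q^n>4d^2+1$, there is an irreducible $h_n\in\F_q[1/t]$ of degree $n$ such that the normal subgroup
\[
\Gamma_n=\{\gamma\in\Lambda:\Ad(\gamma)\equiv I \bmod h_n\}
\]
satisfies $\Lambda/\Gamma_n\cong PSL_d(\F_{q^n})$.
\end{itemize}
\end{thm}

Parts (a) and (b) are \cite[Definition~4.7 and Proposition~4.8]{LSV}, and the basis is the one denoted $\{\zeta_iz^j\}$ in Section 3 there. Part (c) is a case of \cite[Theorem~7.1]{LSV}, with the modulus multiplied by $t^{-n}$ to make it a polynomial in $1/t$.

Fix $n\ge3$ as in (c), and put $X_n=\Gamma_n\backslash\B$. By (a) and (c),
\begin{equation}\label{size}
|X_n|=|PSL_d(\F_{q^n})|\le q^{n(d^2-1)}.
\end{equation}

\subsection{Displacement in congruence subgroups}

Lubotzky and Meshulam \cite{LM} showed that these complexes have logarithmic injectivity radius. We obtain the constant that we need by comparing degrees.

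\begin{lem}\label{girth}
$\dist(\Gamma_n)\ge n$.
\end{lem}

\begin{proof}
Since $\Lambda$ is transitive on the vertices and normalizes $\Gamma_n$, it is enough to bound $m=\dist(x_0,\gamma x_0)$ for $x_0=[\OO^d]$ and $1\ne\gamma\in\Gamma_n$. Along a path of length $m$ from $x_0$ to $\gamma x_0$, we can choose lattices so that each $L$ is followed by a lattice between $tL$ and $L$. So $\gamma$ has a representative $g\in GL_d(F)$ with $t^m\OO^d\subseteq g\OO^d\subseteq\OO^d$. Then $g$ and $t^mg^{-1}$ lie in $M_d(\OO)$, and therefore $t^m\Ad(\gamma)$ has entries in $\OO$. By (b), the entries of $\Ad(\gamma)-I$ are polynomials in $1/t$ of degree at most $m$. They are divisible by $h_n$, and they are not all zero because $g$ is not scalar. Hence $m\ge n$.
\end{proof}

\subsection{The partite cover}

Let $\widetilde X_n=(\Gamma_n\cap\ker\tau)\backslash\B$. This is a finite cover of $X_n$, and by Lemma~\ref{girth} it satisfies the assumptions of Theorem~\ref{mix}. Let $V_i$ be its set of vertices of type $i$.

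\begin{lem}\label{cover}
The projection $\widetilde X_n\to X_n$ maps each $V_i$ bijectively onto the vertex set of $X_n$.
\end{lem}

\begin{proof}
By (a), $\tau(\Lambda)=\Z/d\Z$. The group $\tau(\Lambda)/\tau(\Gamma_n)$ is an abelian quotient of the perfect group $PSL_d(\F_{q^n})$, so it is trivial. Thus every $\Gamma_n$-orbit of vertices contains a vertex of type $i$, which gives surjectivity. An element carrying one vertex of type $i$ to another lies in $\ker\tau$, which gives injectivity.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{girth} and \eqref{size}, $X_n$ is a finite $(d-1)$-dimensional simplicial complex covered by $\B$, and $|X_n|\to\infty$. The covering map is injective on balls of radius $r$ whenever $2r<n$. Since $n,d\ge3$, this gives
\[
r(X_n)\ge\frac n2-1\ge\frac{n}{2(d-1)}-\frac12\ge\frac{\log_q|X_n|}{2(d-1)(d^2-1)}-\frac12.
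\]

Now color $X_n$ with $\chi=\chi(X_n)$ colors and no monochromatic facet. Let $W$ be a largest color class, and let $W_i$ be its preimage in $V_i$. By Lemma~\ref{cover}, $W_i$ has density $\alpha_i\ge1/\chi$. A facet of $\widetilde X_n$ in $W_1\times\dots\times W_d$ would project to a facet inside $W$, so $p=0$. The second inequality of Theorem~\ref{mix} gives
\[
\chi^{-d/2}\le\frac{3(d-1)}{\sqrt q}\le\frac{2^d}{\sqrt q}.
\]
Taking $d$-th roots, $\sqrt\chi\ge\frac12q^{1/(2d)}$.
\end{proof}

\begin{rem}
Let $\rho$ be the lower bound for $r(X_n)$ in Theorem~\ref{main}. The proof shows that $2\rho+1\le n/2<\dist(\Gamma_n)$. So the subcomplex induced on any ball of radius $\rho$ in $X_n$ is isomorphic to a ball in $\B$, and two colors suffice for it. Letting $q$ and $n$ grow, we obtain in each dimension complexes whose injectivity radius and chromatic number are both arbitrarily large.
\end{rem}

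\end{document}
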